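# The First Fundamental Theorem Fails for Small Quantum Groups of Higher Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf u$ be a small quantum group at a root of unity of odd order $\ell$, or the restricted enveloping algebra of the Lie algebra of a simple group in odd characteristic $\ell$. For small quantum $\mathfrak{sl}_2$, the centralizer algebras $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ are known to come from the Temperley–Lieb category and finitely many further operators. We prove that no such description exists in any type of rank at least two. The monoidal category of $\mathsf u$-homomorphisms between tilting modules is not finitely generated, and $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ requires generators that involve a positive proportion of the $k$ tensor factors. We also show that the Hecke algebra maps onto the centralizer for $\mathfrak{gl}_N$ exactly when $k\le N(\ell-1)$. For small quantum $\mathfrak{sl}_3$ with $\ell\ge5$, we give an explicit infinite generating set and a dimension formula for all $k$.

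## 1. Introduction

The R-matrix of a quasitriangular Hopf algebra makes the braid group act on the tensor powers of any module. A first fundamental theorem says what must be added to this action to obtain all intertwiners. For Lusztig's quantum group of $\mathfrak{gl}_N$ and its natural module, nothing must be added, even at a root of unity [DPS]. Maps between tensor products of fundamental modules are built from finitely many elementary diagrams [Kup, CKM, El]. Results of this kind are the starting point of skein theory.

For finite-dimensional quantum groups the problem has been studied mainly in rank one. Benkart, Biswal, Kirkman, Nguyen and Zhu [BBKNZ] considered a two-dimensional simple module $V$ for the Drinfeld double $\mathsf D_n$ of the Taft algebra. They proved that $\operatorname{End}_{\mathsf D_n}(V^{\otimes k})$ is a Temperley–Lieb algebra for $k\le 2n-2$. They asked what generates it for larger $k$, and whether it is a diagram algebra.

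For odd $n$ these are the centralizer algebras of small quantum $\mathfrak{sl}_2$. Fu and Yang [FY] found their basic algebras. Blanchet, De Renzi and Murakami [BDM] showed that four morphisms, added to the Temperley–Lieb category, generate all intertwiners. Extra generators at even roots of unity were studied in [GST, Mo], and restricted $\mathfrak{osp}(1|2)$ is treated in [JM].

We take up the two questions of [BBKNZ] in arbitrary rank. Let $\mathsf U$ be Lusztig's quantum group at a root of unity of odd order $\ell$, and let $\mathsf u\subset\mathsf U$ be the small quantum group. When $\ell$ is prime to the determinant of the Cartan matrix, $\mathsf u$ is a quotient of the Drinfeld double of its Borel subalgebra, so its centralizer algebras are also those of the double. We treat at the same time a simple algebraic group in characteristic $\ell$, where $\mathsf U$ is the algebra of distributions and $\mathsf u$ is the restricted enveloping algebra.

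Let $\mathcal T$ be the monoidal category whose objects are the tilting $\mathsf U$-modules and whose morphisms are the $\mathsf u$-homomorphisms. To *generate* morphisms means to form linear combinations, composites and tensor products. The *admissible* modules in our main theorem are defined in Section 4.2. They include the natural modules for $\mathfrak{sl}_N$ ($N\ge3$), $\mathfrak{sp}_{2N}$ ($N\ge 2$) and $\mathfrak{so}_N$ ($N\ge6$), and the smallest fundamental tilting module of each exceptional type.

**Theorem 1.1** (Theorem 4.3). *Assume that the rank is at least two.*

(a) *The category $\mathcal T$ is not generated by the $\mathsf U$-homomorphisms together with finitely many $\mathsf u$-homomorphisms.*

(b) *Let $V$ be admissible. There is an $\varepsilon>0$ with the following property. For all large $k$, some element of $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ is not generated by the $\mathsf U$-homomorphisms together with all $\mathsf u$-homomorphisms between tensor products of at most $\varepsilon k$ copies of $V$ and $V^*$.*

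Cups, caps and crossings are $\mathsf U$-homomorphisms, so rotations and partial traces of the generators are allowed here. Thus in higher rank no diagram calculus with finitely many kinds of vertices produces the centralizer algebras. In the modular case, the theorem says that the tensor invariants of the Lie algebra $\mathfrak{sl}_N$, $N\ge3$, are not finitely generated under products, permutations and contractions.

The next result locates the first failure of Schur–Weyl duality. For $N=2$ it gives the bound of [BBKNZ] for odd $n$.

**Theorem 1.2** (Theorem 5.2). *Let $V$ be the natural module for $\mathfrak{gl}_N$, $N\ge2$. The Hecke algebra (the group algebra of $S_k$ in the modular case) maps onto $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ if and only if $k\le N(\ell-1)$.*

In the first case where infinitely many generators are needed, we find them.

**Theorem 1.3** (Theorem 5.5). *For quantum $\mathfrak{sl}_3$ with $\ell\ge5$, the category $\mathcal T$ is generated by the $\mathsf U$-homomorphisms and the $q$-symmetrized monomials in tensor powers of $V$ or $V^*$ whose three exponents are all congruent to $-1$ modulo $\ell$. The dimension of $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ is given for all $k$ by formula (5.2).*

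The proof of Theorem 1.1 uses one class $x\in H^2(\mathsf u,\Bbbk)$. In Section 3 we show that each intertwiner of nonzero weight is annihilated by a power of $x$, with exponent linear in the size of the weights of its source and target. The intertwiners annihilated by a fixed power form a tensor ideal. In Section 4 we construct invariants of nonzero weight that survive arbitrarily high powers of $x$.

The class $x$ is standard, and the filtration in Section 3 is a variant of one used by Ginzburg and Kumar [GK]. The invariants in Section 4 are modeled on the Cartier operator of a partial flag variety. For large $\ell$, the cohomology of quantum tilting modules was studied by Ostrik [Os] and described by Bezrukavnikov [Bez]; we do not use these results. For Frobenius-kernel invariants of tilting modules for $SL_2$ see [RSV], and for tensor ideals of $\mathsf U$-homomorphisms see [CEO].

## 2. Preliminaries

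*Throughout, $\Bbbk$ is an algebraically closed field, $\Phi$ is an irreducible root system with $r$ positive roots, $G$ is the corresponding simply connected group over $\Bbbk$, and $\ell\ge3$ is odd. We work in one of two cases.*

- **(Q)** $\operatorname{char}\Bbbk=0$, $q$ is a primitive $\ell$th root of unity, and $3\nmid\ell$ in type $G_2$. Here $\mathsf U$ is Lusztig's quantum group with $K_i^\ell=1$, and $\mathsf u$ is generated by the $E_i,F_i,K_i$.
- **(M)** $\operatorname{char}\Bbbk=\ell$ and $q=1$. Here $\mathsf U=\operatorname{Dist}(G)$, and $\mathsf u$ is the restricted enveloping algebra of $\operatorname{Lie}G$.

In both cases the quantum integer $[t]$ vanishes exactly when $\ell\mid t$. We write $X$ for the weight lattice, $\alpha_i$ for the simple roots, and $\omega_i$ for the fundamental weights. Unless stated otherwise, modules are finite-dimensional and graded by $X$. The facts below can be found in [Lu1, Lu2, DK, APW, And, Pd, GK] in case (Q), and in [Jan] in case (M).

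**PBW bases.** A reduced expression of the longest Weyl group element $w_0$ gives an ordering $\beta_1,\dots,\beta_r$ of the positive roots, and root vectors $E_\beta,F_\beta\in\mathsf u$ whose $\ell$th powers vanish. The monomials with exponents less than $\ell$, in this order or its reverse, form bases of $\mathsf u^\pm$. We have $\mathsf u\cong\mathsf u^-\otimes\mathsf u^0\otimes\mathsf u^+$ with $\mathsf u^0$ semisimple. Monomials in divided powers form bases of $\mathsf U^\pm$, and $\mathsf U^-$ is free over $\mathsf u^-$. For $i<j$ and a suitable integer $c$,

$$F_{\beta_j}F_{\beta_i}-q^{c}F_{\beta_i}F_{\beta_j}\ \text{ is a combination of monomials in }F_{\beta_{i+1}},\dots,F_{\beta_{j-1}}.\tag{2.1}$$

The same holds for the $E_\beta$.

**Weyl modules and tilting modules.** For dominant $\mu$, let $L(\mu)$, $\Delta(\mu)$ and $T(\mu)$ be the simple, Weyl and indecomposable tilting $\mathsf U$-modules of highest weight $\mu$. As a $\mathsf U^-$-module,

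$$\Delta(\mu)\cong\mathsf U^-\Big/\sum_i\ \sum_{t>\langle\mu,\alpha_i^\vee\rangle}\mathsf U^-F_i^{(t)}.\tag{2.2}$$

In rank one, $\Delta(m)$ has a basis $F^{(t)}w$, $0\le t\le m$, where $w$ is a highest weight vector, and

$$F\cdot F^{(t)}w=[t+1]F^{(t+1)}w.\tag{2.3}$$

The same statement holds for $E$ and a lowest weight vector.

A module with a Weyl filtration still has one after restriction to a Levi subalgebra. Tilting modules are closed under tensor products and duals. The module $T(\mu)$ contains $\Delta(\mu)$, and it is a summand of any tilting module with highest weight $\mu$. Contravariant duality fixes tilting modules and graded simple $\mathsf u$-modules.

We measure the size of a module by

$$d(M)=\max\{\langle\nu,\beta^\vee\rangle:\ \nu\text{ a weight of }M,\ \beta\in\Phi\}.$$

For $\mathsf U$-modules, $d(M^*)=d(M)$ and $d(M\otimes M')\le d(M)+d(M')$.

**The braiding.** In case (M) the braiding of $\mathsf U$-modules is the flip. In case (Q) it is the composite of the flip, a diagonal operator $q^{(\nu,\eta)}$ on tensors of weights $\nu,\eta$, and the quasi-R-matrix. The quasi-R-matrix acts through $\mathsf u\otimes\mathsf u$, because the coefficient of $F_\beta^{(t)}\otimes E_\beta^{(t)}$ in its product formula is divisible by $[t]!$.

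**Invariants and cohomology.** For a $\mathsf U$-module $M$, the space $H^n(\mathsf u,M)$ is $X$-graded, with weights in $\ell X$. The Frobenius map makes it a $G$-module, in which weight $\ell\kappa$ becomes $G$-weight $\kappa$. The cup product action of the commutative algebra $H^{\mathrm{even}}(\mathsf u,\Bbbk)$ on $H^*(\mathsf u,M)$ is $G$-equivariant and is natural for $\mathsf u$-homomorphisms.

In particular, $\operatorname{Hom}_{\mathsf u}(M,M')=(M'\otimes M^*)^{\mathsf u}$ is a $G$-module. Its $G$-invariants are the $\mathsf U$-homomorphisms, and these have weight zero.

## 3. Annihilation by a cohomology class

In Sections 3 and 4 the rank is at least two. We fix a long simple root $\alpha$ and a proper subset $J$ of the simple roots containing $\alpha$. We order the positive roots so that $\beta_1=\alpha$ and the roots of the subsystem $\Phi_J$ come first. Since $\alpha$ is long,

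$$\langle\beta,\alpha^\vee\rangle\le1\qquad\text{for all }\beta\in\Phi\setminus\{\alpha\}.\tag{3.1}$$

Let $\mathsf C=\Bbbk[F_\alpha]/(F_\alpha^\ell)\subset\mathsf u$. The trivial $\mathsf C$-module has a periodic resolution whose differentials are alternately $F_\alpha$ and $F_\alpha^{\ell-1}$. Its generator in degree $b$ has weight $-e(b)\alpha$, where

$$e(2j)=j\ell,\qquad e(2j+1)=j\ell+1.$$

Note that $e(b)\le\ell b/2$. The algebra $H^{\mathrm{even}}(\mathsf C,\Bbbk)$ is a polynomial algebra on one class of degree $2$.

### 3.1. The class and a bound on weights

**Lemma 3.1.** *There is a class $x\in H^2(\mathsf u,\Bbbk)$ of weight $\ell\alpha$ whose restriction to $\mathsf C$ is nonzero.*

*Proof.* In case (Q), let $\mathcal U$ be the De Concini–Kac algebra with $K_i^\ell=1$. In case (M), let it be the enveloping algebra modulo the relations $h_i^\ell=h_i$. In both cases $\mathcal U$ is free, on a PBW basis of $\mathsf u$, over the central polynomial algebra generated by the $E_\beta^\ell$ and $F_\beta^\ell$. These elements generate the kernel $I$ of $\mathcal U\to\mathsf u$, and they form a basis of $I/\mathcal U_+I$, where $\mathcal U_+$ is the augmentation ideal.

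Factor out $\mathcal U_+I$ and all these basis elements except $F_\alpha^\ell$. The result is a graded square-zero extension of $\mathsf u$ by the trivial bimodule $\Bbbk F_\alpha^\ell$. Let $x$ be its class. Over $\mathsf C$ this extension is $\Bbbk[F_\alpha]/(F_\alpha^{\ell+1})\to\mathsf C$, which does not split. ∎

**Lemma 3.2.** *If $M$ has a Weyl filtration, then every weight $\nu$ of $H^n(\mathsf u,M)$ satisfies*

$$\langle\nu,\alpha^\vee\rangle\le\max\{\ell n,\ d(M)+\ell n/2\}.$$

*Proof.* We first show that

$$\langle\nu,\alpha^\vee\rangle\le\ell b\qquad\text{for every weight }\nu\text{ of }H^b(\mathsf C,M)\text{ with }b>0.\tag{3.2}$$

Restrict $M$ to the Levi subalgebra of $\alpha$. By the long exact sequence, it is enough to treat a rank one Weyl module $\Delta(m)$.

By (2.3), $\Delta(m)$ is the direct sum of a free $\mathsf C$-module and at most one Jordan block of size $z<\ell$. This block contains the lowest weight vector, and $z\le m+1$. Its bottom vector gives $H^{2j}$, with $\langle\nu,\alpha^\vee\rangle=-m+2j\ell$. Its top vector gives $H^{2j+1}$, with

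$$\langle\nu,\alpha^\vee\rangle=-m+2(z-1)+2(j\ell+1)\le z+1+2j\ell\le(2j+1)\ell.$$

This proves (3.2).

Next we filter $\mathsf u$. To a PBW monomial $\prod F_{\beta_j}^{a_j}\cdot h\cdot\prod E_{\beta_j}^{b_j}$ with $h\in\mathsf u^0$, assign the degree

$$\Big(\sum_j b_j\operatorname{ht}\beta_j;\ b_r,\dots,b_1;\ a_r,\dots,a_2\Big),$$

and order degrees lexicographically. The exponent $a_1$ is omitted, so $F_\alpha$ has degree zero. When an $E$ is moved past an $F$, the correction terms have smaller first coordinate. Together with (2.1), this shows that we have an algebra filtration.

Moreover, $\operatorname{gr}\mathsf u$ is the smash product of $\mathsf u^0$ with a truncated skew polynomial algebra $\mathsf S$. The algebra $\mathsf S$ has one generator $y_\beta$ of weight $-\beta$ for each $\beta\in\Phi$, with $y_\beta^\ell=0$.

Place all of $M$ in filtration degree zero. On $\operatorname{gr}M=M$, the generator $y_\alpha$ acts as $F_\alpha$ and every other $y_\beta$ acts as zero. The bar complex is finite-dimensional in each degree, so its spectral sequence shows that each weight of $H^n(\mathsf u,M)$ occurs in

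$$H^n(\operatorname{gr}\mathsf u,\operatorname{gr}M)=H^n(\mathsf S,\operatorname{gr}M)^{\mathsf u^0}.$$

Compute $H^n(\mathsf S,\operatorname{gr}M)$ using the twisted tensor product of the periodic resolutions. The differentials attached to the roots $\beta\ne\alpha$ vanish. Hence every weight has the form

$$\nu=\nu'+\sum_{\beta\ne\alpha}e(n_\beta)\beta,$$

where $\nu'$ is a weight of $H^b(\mathsf C,M)$ and $b+\sum n_\beta=n$. By (3.1),

$$\langle\nu,\alpha^\vee\rangle\le\langle\nu',\alpha^\vee\rangle+\ell(n-b)/2.$$

If $b>0$, this is at most $\ell n$ by (3.2). If $b=0$, it is at most $d(M)+\ell n/2$. ∎

### 3.2. A chain of tensor ideals

Set $a=3r+1$.

**Proposition 3.3.** *Let $M$ have a Weyl filtration, and let $s\ge d(M)$ be a positive integer. If $v\in M^{\mathsf u}$ has nonzero weight, then $x^{as}v=0$ in $H^{2as}(\mathsf u,M)$.*

*Proof.* Let $v$ have weight $\ell\kappa$. Suppose first that $\langle\kappa,\alpha^\vee\rangle>0$. The weight of $x^sv\in H^{2s}(\mathsf u,M)$ pairs with $\alpha^\vee$ to give more than $2s\ell$. So $x^sv=0$ by Lemma 3.2.

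Now let $g$ be a Chevalley generator $e_i$ or $f_i$ of $\operatorname{Lie}G$, with divided powers $g^{(t)}$. We claim that, for $w\in M^{\mathsf u}$,

$$x^jw=0\quad\Longrightarrow\quad x^{j+t}\,g^{(t)}w=0.\tag{3.3}$$

By the Leibniz rule,

$$0=g^{(t)}(x^{j+t}w)=x^{j+t}\,g^{(t)}w+\sum_{i=1}^t g^{(i)}(x^{j+t})\cdot g^{(t-i)}w.$$

The same rule shows that $g^{(i)}(x^{j+t})$ is divisible by $x^{j+t-i}$. So each term of the sum vanishes by induction on $t$, and (3.3) follows.

The element $\exp(e_i)\exp(-f_i)\exp(e_i)$ of $G$ maps each weight space of $M^{\mathsf u}$ onto its reflection under $s_i$. Divided powers of order greater than $s$ vanish on $M^{\mathsf u}$. By (3.3), if $x^j$ annihilates a weight space, then $x^{j+3s}$ annihilates its reflection.

Every nonzero weight $\kappa$ is conjugate to one that pairs positively with $\alpha^\vee$, by a product of at most $r$ simple reflections. Hence $x^{s+3rs}v=0$. ∎

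For tilting modules $M,M'$, define

$$\mathcal J_n(M,M')=\{f\in\operatorname{Hom}_{\mathsf u}(M,M'):\ x^nf=0\text{ in }H^{2n}(\mathsf u,M'\otimes M^*)\}.$$

This is a graded subspace, because $x$ is homogeneous.

**Lemma 3.4.** *$\mathcal J_n$ is a two-sided tensor ideal of $\mathcal T$.*

*Proof.* Composing with a $\mathsf u$-homomorphism on either side defines a $\mathsf u$-linear map between spaces of linear maps. So does $f\mapsto f\otimes\operatorname{id}_Y$. By naturality of the cup product, these operations preserve $\mathcal J_n$.

For $\operatorname{id}_Y\otimes f$, we may assume that $f$ has weight $\ell\kappa$ and that the weights of $Y$ lie in one coset of $\mathbb Z\Phi$. Then $q^{(\ell\kappa,\eta)}$ is the same for all weights $\eta$ of $Y$, and the quasi-R-matrix commutes with $f\otimes\operatorname{id}_Y$. Thus $\operatorname{id}_Y\otimes f$ is a scalar multiple of the conjugate of $f\otimes\operatorname{id}_Y$ by braidings. It therefore lies in $\mathcal J_n$ whenever $f$ does. ∎

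Let $\mathcal T_s$ be the subcategory generated by all $\mathsf U$-homomorphisms between tilting modules and all $\mathsf u$-homomorphisms $M\to M'$ with $d(M)+d(M')\le s$.

**Corollary 3.5.** *Every morphism of nonzero weight in $\mathcal T_s$ belongs to $\mathcal J_{as}$.*

*Proof.* By Lemma 3.4, the sums of a morphism of weight zero and a morphism in $\mathcal J_{as}$ form a linear monoidal subcategory. It contains the generators of $\mathcal T_s$, by Proposition 3.3 applied to $M'\otimes M^*$. The assertion follows because $\mathcal J_{as}$ is graded. ∎

## 4. The failure of finite generation

We now show that no $\mathcal J_n$ contains all morphisms of nonzero weight.

### 4.1. Invariants that survive

Let $\gamma=\gamma_J$ be the sum of the positive roots outside $\Phi_J$. Then $\langle\gamma,\alpha_i^\vee\rangle=0$ for $\alpha_i\in J$, and $\langle\gamma,\alpha_i^\vee\rangle\ge2$ for $\alpha_i\notin J$. Put

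$$\operatorname{dep}\Big(\sum n_i\alpha_i\Big)=\sum_{\alpha_i\notin J}n_i,\qquad D=(\ell-1)\operatorname{dep}(\gamma).$$

Let $\mathsf u_J^-$ and $\mathsf K$ be the subalgebras of $\mathsf u^-$ spanned by the PBW monomials in the roots inside and outside $\Phi_J$, respectively. Both $\mathsf K_+\mathsf u^-$ and $\mathsf u^-\mathsf K_+$ are the span of the weight spaces of $\mathsf u^-$ with weights outside $\mathbb Z\Phi_J$. Thus $\mathsf K$ is normal in $\mathsf u^-$, with quotient $\mathsf u_J^-$, and $\mathsf u^-$ is free over $\mathsf K$.

By (2.1), $\mathsf K$ has a filtration whose associated graded algebra is a truncated skew polynomial algebra. Hence $\mathsf K$ is a local Frobenius algebra. Its socle is spanned by the top monomial $\Lambda$, of weight $-(\ell-1)\gamma$.

**Proposition 4.1.** *Let $n\ge1$ and $m\ge(2n+1)D$, and put $\mu=(\ell m+\ell-1)\gamma$. Let $v_\mu$ be a highest weight vector of $T(\mu)$. Then $c=\Lambda v_\mu$ is a $\mathsf u$-invariant of weight $\ell m\gamma$, and $x^nc\ne0$.*

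*Proof.* Write $T=T(\mu)$ and $R=(2n+1)D$. We say that a weight $\nu$ has *depth* $\operatorname{dep}(\mu-\nu)$. Then $c$ has depth $D$.

*Step 1: the Weyl factors of $T$ agree with free $\mathsf K$-modules in depths at most $R$.*

Let $\Delta(\mu')$ be a Weyl factor such that $\mu'$ has depth at most $R$. Let $P(\mu')$ be the infinite-dimensional module obtained from (2.2) by imposing only the relations with $\alpha_i\in J$. Then

$$P(\mu')=\mathsf U^-\otimes_{\mathsf U_J^-}\Delta_J(\mu'),$$

where $\Delta_J(\mu')$ is the Weyl module for the Levi subalgebra.

As a left $\mathsf K$-module, each of $\mathsf U^-$ and $P(\mu')$ is a direct sum of copies of one module, namely the span of the divided power monomials in the roots outside $\Phi_J$. Since $\mathsf U^-$ is free over $\mathsf K$, that module is projective. So $P(\mu')$ is free over $\mathsf K$, and hence also injective.

For $\alpha_i\notin J$ we have

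$$\langle\mu',\alpha_i^\vee\rangle\ge\langle\mu,\alpha_i^\vee\rangle-2R\ge6m-2R\ge R.$$

By (2.2), the map $P(\mu')\to\Delta(\mu')$ is therefore bijective in depths at most $R$.

*Step 2: in depth $D$,*

$$H^b(\mathsf K,T)=0\quad(0<b<2n),\qquad T^{\mathsf K}=\Bbbk c\ne0.\tag{4.1}$$

A cochain $\mathsf K_+^{\otimes j}\to T$ whose weight has depth $D$ takes values in depths at most $(j+1)D$. So for $b<2n$, the depth $D$ part of $H^b(\mathsf K,-)$ involves only depths at most $R$. For each Weyl factor it is therefore zero or equal to the corresponding group for $P(\mu')$. The vanishing follows from Step 1.

For $b=0$, we have $P(\mu')^{\mathsf K}=\Lambda P(\mu')$. This meets depth $D$ only if $\mu'$ has depth zero. In that case $\mu-\mu'$ is a nonnegative combination of $J$ that pairs nonpositively with every coroot from $J$, so $\mu'=\mu$. The factor $\Delta(\mu)$ occurs once, and $\Delta_J(\mu)$ is one-dimensional. Thus the invariants of depth $D$ are spanned by $\Lambda v_\mu$, which is nonzero by Step 1.

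*Step 3: $c$ is $\mathsf u$-invariant.*

The graded $\mathsf u$-module $Z=\mathsf u v_\mu=\mathsf Kv_\mu$ is free of rank one over $\mathsf K$, by Step 1. Its $\mathsf u^-$-invariants therefore form the lowest weight line $\Bbbk c$. Dually, $Z^*$ is generated by its highest weight vector, which has weight $-\ell m\gamma$.

The graded simple $\mathsf u$-module with that highest weight is one-dimensional, with trivial $\mathsf u$-action. It is a quotient of $Z^*$. Hence $Z$ contains a $\mathsf u$-invariant of weight $\ell m\gamma$, which must be a multiple of $c$.

*Step 4: $x^nc\ne0$.*

It suffices to prove this after restriction to $\mathsf u^-$. In the normalized bar complex of $\mathsf u^-$, the tensors with weights in $\mathbb Z\Phi_J$ involve only $\mathsf u_J^-$. So the restriction of $x^n$ to $\mathsf u^-$ is inflated from a class $\xi\in H^{2n}(\mathsf u_J^-,\Bbbk)$. We have $\xi\ne0$, since its restriction to $\mathsf C$ is nonzero by Lemma 3.1.

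The action of $\mathsf u_J^-$ preserves depth. By (4.1), $\Bbbk c$ is a direct summand of the $\mathsf u_J^-$-module $T^{\mathsf K}$. Hence $c_*\xi$ is a nonzero element of $H^{2n}(\mathsf u_J^-,T^{\mathsf K})$ of depth $D$. Its inflation is the restriction of $x^nc$.

Consider the graded Lyndon–Hochschild–Serre spectral sequence

$$E_2^{i,b}=H^i(\mathsf u_J^-,H^b(\mathsf K,T))\Longrightarrow H^{i+b}(\mathsf u^-,T).$$

The differentials into $E^{2n,0}$ come from the rows $0<b<2n$. These rows vanish in depth $D$ by (4.1). So inflation is injective in that depth, and $x^nc\ne0$. ∎

### 4.2. The main theorem

Call a tilting module $V$ *admissible* if $T(2\gamma_J)$ is a summand of $V^{\otimes k}\otimes(V^*)^{\otimes k}$ for some $k\ge1$ and some proper subset $J$ containing a long simple root.

**Lemma 4.2.** *In rank at least two, $T(\omega_i)$ is admissible, except possibly when $\Phi$ has type $C_N$ (including $B_2=C_2$) or $G_2$ and $\alpha_i$ is long.*

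*Proof.* Let $\omega_{i'}=-w_0\omega_i$, and let $J$ consist of the simple roots other than $\alpha_i$ and $\alpha_{i'}$. The weight $\gamma_J$ is orthogonal to $J$ and fixed by $-w_0$. Hence $2\gamma_J=k(\omega_i+\omega_{i'})$ for a positive integer $k$. This is the highest weight of $V^{\otimes k}\otimes(V^*)^{\otimes k}$ for $V=T(\omega_i)$. The set $J$ contains a long root, except in the listed cases and in type $A_2$.

In type $A_2$, take $V=T(\omega_1)$ and $J=\{\alpha_2\}$, so that $\gamma_J=3\omega_1$. Since $\ell\ge3$, the module $V^{\otimes2}\otimes(V^*)^{\otimes2}$ has the summand $T(2\omega_1)\otimes T(\omega_1)$. Therefore $T(6\omega_1)$ occurs for $k=4$. The case of $\omega_2$ is symmetric. ∎

**Theorem 4.3.** *Assume that the rank is at least two.*

(a) *$\mathcal T_s\ne\mathcal T$ for every $s$. In particular, the $\mathsf U$-homomorphisms and finitely many $\mathsf u$-homomorphisms never generate $\mathcal T$.*

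(b) *If $V$ is admissible, there is an $\varepsilon>0$ such that, for all large $k$, some element of $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ with weight in $\ell\mathbb Z\Phi$ is not generated by the $\mathsf U$-homomorphisms and the $\mathsf u$-homomorphisms between tensor products of at most $\varepsilon k$ copies of $V$ and $V^*$.*

*Proof.* (a) Take $J=\{\alpha\}$ and $n=as$. Proposition 4.1 gives a morphism $c:\Bbbk\to T(\mu)$ of nonzero weight outside $\mathcal J_{as}$. By Corollary 3.5, it is not in $\mathcal T_s$. Every finite set of morphisms lies in some $\mathcal T_s$.

(b) Put $M_k=V^{\otimes k}\otimes(V^*)^{\otimes k}$. Choose $J$ and $k_1$ so that $T(2\gamma_J)$ is a summand of $M_{k_1}$. By the braiding, $T(2j\gamma_J)$ is a summand of $M_{jk_1}$ for every $j\ge1$. Since $V$ is a summand of $V\otimes V^*\otimes V$, it is a summand of $M_k$ for every $k\ge jk_1$.

Given a large $k$, let $m$ be the largest even integer with $k_1(\ell m+\ell-1)/2\le k$. Let $n$ be the largest integer with $(2n+1)D\le m$. There is an $\varepsilon'>0$, independent of $k$, such that $n\ge\varepsilon'k$ for all large $k$.

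The module $T((\ell m+\ell-1)\gamma_J)$ is a summand of $M_k$. So Proposition 4.1 gives an element

$$\varphi\in M_k^{\mathsf u}\cong\operatorname{End}_{\mathsf u}(V^{\otimes k})$$

of weight $\ell m\gamma_J\neq0$ with $\varphi\notin\mathcal J_n$.

Put $\varepsilon=\varepsilon'/(2a\,d(V))$. The generators in the statement lie in $\mathcal T_s$ for $s=\lfloor 2\varepsilon k\,d(V)\rfloor$, and $as\le n$. Since $\mathcal J_{as}\subseteq\mathcal J_n$, Corollary 3.5 shows that $\varphi\notin\mathcal T_s$. ∎

**Remark 4.4.** Since the weight of $\varphi$ lies in $\ell\mathbb Z\Phi$, the conclusion of (b) also holds in type $A$ for the $\mathfrak{gl}_N$ version of $\mathsf u$. In particular, for $N\ge3$ and large $k$, the algebra $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ is not generated by the Hecke algebra and the intertwiners acting on at most $\varepsilon k$ adjacent factors.

## 5. Hecke actions and centralizer algebras in type A

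In this section $V$ is the natural module, of dimension $N$. The highest weight vector of $V^{\otimes k}$ generates a copy of $\Delta(k\omega_1)$. This submodule has a basis of $q$-symmetrized monomials $y^{(\nu)}$, indexed by the $\nu\in\mathbb N^N$ with sum $k$, such that

$$E_iy^{(\nu)}=[\nu_i+1]\,y^{(\nu+\alpha_i)},\qquad F_iy^{(\nu)}=[\nu_{i+1}+1]\,y^{(\nu-\alpha_i)}.\tag{5.1}$$

A monomial with a negative exponent is zero.

### 5.1. The range of Schur–Weyl duality

Here we use the $\mathfrak{gl}_N$ versions of $\mathsf U$ and $\mathsf u$. Weights lie in $\mathbb Z^N$, with standard basis $\epsilon_1,\dots,\epsilon_N$, and weights of $\mathsf u$-homomorphisms lie in $\ell\mathbb Z^N$. If $\ell$ is prime to $N$, the centralizer of $V^{\otimes k}$ is the same as for $\mathfrak{sl}_N$.

**Lemma 5.1.** *Let $w\in V^{\otimes k}$ be a nonzero vector of weight $\nu$.*

(a) *If $E_iw=0$, then $\nu_i\ge\min\{\nu_{i+1},\ell-1\}$.*

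(b) *If $F_iw=0$, then $\nu_{i+1}\ge\min\{\nu_i,\ell-1\}$.*

*Proof.* For the $i$th copy of $\mathfrak{gl}_2$, the module $V^{\otimes k}$ is filtered by Weyl modules with highest weights $(b,b')$, where $b\ge b'\ge0$. The vector $w$ has nonzero image in one of them. That image is a multiple of $E_i^{(t)}$ applied to the lowest weight vector, and $(\nu_i,\nu_{i+1})=(b'+t,b-t)$.

If $E_iw=0$, then (2.3) gives $t=b-b'$ or $\ell\mid t+1$. In the first case $\nu_i\ge\nu_{i+1}$, and in the second $\nu_i\ge\ell-1$. Part (b) is symmetric. ∎

**Theorem 5.2.** *For $N\ge2$, the Hecke algebra maps onto $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ if and only if $k\le N(\ell-1)$.*

*Proof.* The image of the Hecke algebra is $\operatorname{End}_{\mathsf U}(V^{\otimes k})$, by [DPS]. A $G$-module with only the zero weight is trivial. So we must decide when $\operatorname{End}_{\mathsf u}(V^{\otimes k})$ has a nonzero weight.

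Suppose that $\varphi\ne0$ has weight $\ell\lambda\ne0$. The entries of $\lambda$ sum to zero, so $\lambda_j>0$ for some $j$. Every weight $\nu$ of the submodule $\operatorname{im}\varphi$ then has $\nu_j\ge\ell$.

Choose a nonzero weight vector $w\in\operatorname{im}\varphi$ for which $\sum_t|t-j|\,\nu_t$ is maximal. Then $E_iw=0$ for $i<j$, and $F_iw=0$ for $i\ge j$. Applying Lemma 5.1 outward from position $j$ gives $\nu_t\ge\ell-1$ for all $t$. Hence $k\ge N(\ell-1)+1$.

Conversely, let $k=N(\ell-1)+1$. The contravariant dual of $\Delta(k\omega_1)$ is a quotient of $V^{\otimes k}$. It has a basis $y^\nu$ with

$$E_iy^\nu=[\nu_{i+1}]\,y^{\nu+\alpha_i},\qquad F_iy^\nu=[\nu_i]\,y^{\nu-\alpha_i}.$$

Write $\nu=\ell\eta+\zeta$ with $0\le\zeta_t<\ell$. We have $\eta\ne0$, because $k>N(\ell-1)$. The operators $E_i$ and $F_i$ never decrease an entry of $\eta$. So for each $j$, the monomials with $\eta\ne\epsilon_j$ span a $\mathsf u$-submodule.

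The quotient by this submodule has basis $y^{\ell\epsilon_j+\zeta}$, where $\zeta$ has sum $k-\ell$. It is nonzero, and it depends on $j$ only through a shift of the grading. Thus there is a graded simple $\mathsf u$-module $S$ whose shift by $\ell\epsilon_j$ is a quotient of $V^{\otimes k}$ for every $j$. By contravariant duality, each of these shifts is also a submodule.

Composing the projection for $j=2$ with the inclusion for $j=1$ gives a nonzero endomorphism of weight $\ell(\epsilon_1-\epsilon_2)$. Tensoring it with identity maps handles all larger $k$. ∎

### 5.2. Computing the centralizer for $\mathfrak{sl}_3$

We now assume case (Q), type $A_2$, and $\ell\ge5$. Weights are written in the basis $\omega_1,\omega_2$, and $\rho=(1,1)$. Since $G$ is linearly reductive, every $\mathsf U$-module $M$ satisfies

$$M^{\mathsf u}\cong\bigoplus_\lambda\operatorname{Hom}_{\mathsf U}(L(\ell\lambda),M)\otimes L(\ell\lambda).$$

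We assign to a weight $\mu$ the point $(\xi_1,\xi_2)=(\mu+\rho)/\ell$. The alcoves are

$$A_{i,j}=\{\xi_1>i,\ \xi_2>j,\ \xi_1+\xi_2<i+j+1\},$$
$$B_{i,j}=\{\xi_1<i+1,\ \xi_2<j+1,\ \xi_1+\xi_2>i+j+1\}.$$

Write $A_i=A_{i,0}$ and $B_i=B_{i,0}$. The *type* of a vertex $(i,j)$ is $i-j$ modulo $3$. The type of a wall of an alcove is the type of the opposite vertex.

By Soergel's theorem [So], the Weyl multiplicities of $T(\mu)$ for regular $\mu$ are obtained by setting $v=1$ in the antispherical Kazhdan–Lusztig element $\underline N$ of its alcove. The following values are well known; see for instance [Pa]. We include the computation to fix notation.

**Lemma 5.3.** *Omitting terms with a negative index,*

$$\underline N(A_i)=A_i+vB_{i-1}+vB_{i-2}+v^2A_{i-2},$$
$$\underline N(B_i)=B_i+vA_i+vA_{i-1,1}+vA_{i-1}+v^2B_{i-1}+v^2B_{i-2},$$

*except that $\underline N(B_1)$ has no term $vA_0$.*

*Proof.* Let $C_\tau$ be the Kazhdan–Lusztig generator of type $\tau$. Let $A'$ be the neighbor of an alcove $A$ across its wall of type $\tau$. Then $AC_\tau$ is $A'+vA$ if $A'$ is above $A$. It is $A'+v^{-1}A$ if $A'$ is below $A$ and dominant, and it is zero if $A'$ is not dominant.

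Starting from $\underline N(A_0)=A_0$, direct multiplication gives

$$\underline N(A_i)C_i=\underline N(B_i)\quad(i\ge0),\qquad \underline N(B_i)C_{i-1}=\underline N(A_{i+1})\quad(i=0,1).$$

For $i\ge2$ it gives $\underline N(B_i)C_{i-1}=\underline N(A_{i+1})+\underline N(A_{i-1,1})$. The last term is the standard hexagon around the vertex $(i-1,1)$:

$$\underline N(A_{i-1,1})=A_{i-1,1}+v(B_{i-2,1}+B_{i-1})+v^2(A_{i-2,1}+A_{i-1})+v^3B_{i-2}.$$

The lemma follows by induction. ∎

**Proposition 5.4.** *Let $\lambda\ne0$ and $\mu$ be dominant. The space $\operatorname{Hom}_{\mathsf U}(L(\ell\lambda),T(\mu))$ is one-dimensional in the following two cases, and zero otherwise:*

(i) *$\mu=\ell\lambda+2(\ell-1)\rho$;*

(ii) *$\lambda=m\omega_i$ and $\mu=(\ell m+3\ell-3)\omega_i$, where $m\ge1$ and $i\in\{1,2\}$.*

*Proof.* If $\mu-(\ell-1)\rho$ is dominant, then $T(\mu)$ is injective with simple socle. The injective hull of $L(\ell\lambda)$ is $T(\ell\lambda+2(\ell-1)\rho)$; see [And]. This accounts for (i).

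By symmetry, we may now assume that $\mu_2\le\ell-2$. Suppose that the space is nonzero. Its dimension is at most the multiplicity of $\Delta(\ell\lambda)$ in $T(\mu)$. So $\mu$ is linked to $\ell\lambda$ and lies in some $A_i$ or $B_i$. The alcove $A_{\lambda_1,\lambda_2}$ of $\ell\lambda$ must occur in Lemma 5.3, and the dimension is then one. Since $\lambda\ne0$, the alcove of $\mu$ is not $A_0$.

The alcove of $\mu$ has a lower wall inside the dominant chamber. Its type is $\tau=i+1$ for $A_i$, and $\tau=i$ for $B_i$. The module $T(\mu)$ is a summand of a module translated out of this wall. By adjunction, translation onto the wall does not annihilate $L(\ell\lambda)$.

A simple module survives this translation only if the wall of type $\tau$ is an upper wall of its alcove (see [Jan, II.7.15] and, for quantum translation functors, [APW]). The only upper wall of $A_{\lambda_1,\lambda_2}$ is opposite the vertex $\lambda$. Thus $\lambda_1-\lambda_2\equiv\tau$ modulo $3$. Lemma 5.3 now leaves two possibilities.

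*Case 1: $\mu\in B_i$ and $\lambda=(i,0)$.* Linkage gives $\mu=\ell\lambda+(\ell-2)(\alpha_1+\alpha_2)$. A nonzero invariant of weight $\ell\lambda$ has nonzero image in some section of a Weyl filtration for the Levi subalgebra of $\alpha_1$. That image is annihilated by $F_1$, and it is not a lowest weight vector because $i>0$. By (2.3), $\ell\lambda+(\ell-1)\alpha_1$ is then a weight of $T(\mu)$. This is impossible, since that weight is not below $\mu$.

*Case 2: $\mu\in A_i$ and $\lambda=(i-2,0)$.* Linkage gives $\mu+\rho=\ell(i+1,0)+(-2,1)$, which is (ii) with $m=i-2$.

Conversely, let $\mu=(\ell m+3\ell-3)\omega_1$. By (5.1), the $\mathsf u$-invariants of $\Delta(\mu)\subset T(\mu)$ are spanned by the $y^{(\nu)}$ with all $\nu_t\equiv-1$ modulo $\ell$. They form a $G$-module with highest weight $m\omega_1$ and dimension $\binom{m+2}{2}$. This module is $L(\ell m\omega_1)$. ∎

For $m\ge1$, let $Y_m\subset V^{\otimes(\ell m+3\ell-3)}$ be the span of the $y^{(\nu)}$ with all $\nu_t\equiv-1$ modulo $\ell$. Define $Y_m'$ in the same way for $V^*$. We regard their elements as morphisms from $\Bbbk$.

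Let $t_k(\mu)$ be the multiplicity of $T(\mu)$ as a summand of $V^{\otimes k}\otimes(V^*)^{\otimes k}$. It is the number of paths to $T(\mu)$ in the Bratteli diagram for tensoring $k$ times with $V$ and then $k$ times with $V^*$. Let $f^\pi$ be the number of standard tableaux of shape $\pi$.

**Theorem 5.5.** (a) *The category $\mathcal T$ is generated by the $\mathsf U$-homomorphisms and the spaces $Y_m$ and $Y_m'$ for $m\ge1$. Finitely many of these spaces do not suffice.*

(b) *For every $k\ge1$,*

$$\begin{aligned}\dim\operatorname{End}_{\mathsf u}(V^{\otimes k})={}&\sum_{\pi}(f^\pi)^2+\sum_{\lambda\ne0}\dim L(\ell\lambda)\;t_k\big(\ell\lambda+2(\ell-1)\rho\big)\\&+\sum_{m\ge1}(m+1)(m+2)\;t_k\big((\ell m+3\ell-3)\omega_1\big).\end{aligned}\tag{5.2}$$

*Here $\pi$ runs over the partitions of $k$ with at most three parts, and $\lambda$ runs over the nonzero dominant weights.*

*Proof.* (a) Evaluations, coevaluations, and the inclusions and projections of tilting summands are $\mathsf U$-homomorphisms. So it is enough to generate each submodule $L(\ell\lambda)\subset T(\mu)$ with $\lambda\ne0$.

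In case (ii) of Proposition 5.4, this submodule is the image of $Y_m$ or $Y_m'$ under the projection onto the highest tilting summand. In case (i), embed $L(\ell\lambda)$ in $Y_1^{\otimes\lambda_1}\otimes(Y_1')^{\otimes\lambda_2}$. Since $T(\mu)$ is injective, the inclusion $L(\ell\lambda)\to T(\mu)$ extends to a $\mathsf U$-homomorphism on the ambient tensor product of copies of $V$ and $V^*$. The last assertion of (a) follows from Theorem 4.3(a).

(b) Since $V^{\otimes k}$ is tilting, $\dim\operatorname{End}_{\mathsf U}(V^{\otimes k})$ is the sum of the squares of its Weyl multiplicities. This is the first sum in (5.2). Proposition 5.4 gives the other isotypic components of $(V^{\otimes k}\otimes(V^*)^{\otimes k})^{\mathsf u}$. The ambient module is self-dual, so the two families in case (ii) contribute equally. ∎

**Example 5.6.** Suppose that $3\nmid\ell$, and let $k=3\ell-2$. This is the first degree outside the range of Theorem 5.2. The only nonzero term after the first sum in (5.2) has $\lambda=\rho$ and $t_k=1$. So the dimension of the centralizer exceeds that of the Hecke image by $8=\dim\mathfrak{sl}_3$. This parallels the excess $3=\dim\mathfrak{sl}_2$ observed in [BBKNZ] at $k=2n-1$.

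### 5.3. Further questions

The following points are not settled here.

1. Do Theorems 4.3 and 5.2 hold for the Drinfeld doubles at roots of unity of even order?
2. What are the defining relations among the generators in Theorem 5.5?
3. Is there an explicit infinite generating set in the other types of rank at least two?
4. What is the largest possible $\varepsilon$ in Theorem 4.3(b) for the natural module of $\mathfrak{sl}_N$?
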